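\documentclass[11pt,letterpaper]{article}

\usepackage{times,mathptmx}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mech}{\mathrm{MECH}}

\begin{document}

\title{Sum of Us, in Short: Simpler Proofs for Strategyproof Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n$ agents must choose $k$ of its members on the basis of the members' approvals of one another, and no agent may be able to affect its own chance of being chosen. Alon, Fischer, Procaccia, and Tennenholtz proved two main theorems about this problem. First, if $1\le k<n$, then no deterministic mechanism of this kind approximates the largest possible number of approvals within a finite factor. Second, a random partition mechanism achieves the factor $4$ with two parts, and the factor $1+O(k^{-1/3})$ with $\lceil k^{1/3}\rceil$ parts.

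We give simpler proofs of both theorems at full strength. The first follows in one paragraph by looking at the degree of a polynomial. Both guarantees in the second follow from one estimate for a single edge, which uses only Jensen's inequality and the variance of a binomial distribution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In many elections the voters are also the candidates. A learned society, for example, may fill a committee of size $k$ by asking each member to name the colleagues it approves of. The ballots form a directed graph, and the natural committee consists of the $k$ vertices of largest indegree. Under this rule, however, a member may win a seat by withholding its approval from a close rival.

A selection mechanism is \emph{strategyproof (SP)}, or \emph{impartial}, if no agent's ballot affects that agent's own chance of selection. Alon, Fischer, Procaccia, and Tennenholtz~\cite{AFPT} asked how well such a mechanism can approximate the largest total indegree of $k$ agents. Their paper has two main results, an impossibility for deterministic mechanisms and a guarantee for a randomized one. We reprove both.

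\bigskip
\noindent\textbf{Context and related work.}
The impossibility is proved in~\cite{AFPT} by encoding stars as points of a Boolean cube, pairing up these points, and computing the parity of a sum in two ways. The analysis of the randomized mechanism takes several pages and consists of two arguments. The one for the factor $4$ distinguishes the part with more optimal agents from the part with fewer. The one for the factor $1+O(k^{-1/3})$ conditions on a vector of $k$ occupancy numbers, separates edges that start in the optimal set from edges that do not, and bounds the resulting sums by cutting a binomial tail into slices and applying a Chernoff bound to each.

Later work has largely concerned other mechanisms. Fischer and Klimm~\cite{FK} attained the optimal ratio of $2$ for $k=1$. Bjelde, Fischer, and Klimm~\cite{BFK} gave a mechanism for every $k$ whose guarantee tends to $e/(e-1)$. Cembrano, Klimm, and Merino~\cite{CKM} present a short proof of the factor $4$, under general combinatorial constraints, for the one-sided variant in which one part votes and all winners come from the other. None of these guarantees tends to one as $k$ grows, and we know of no earlier proof of the $1+O(k^{-1/3})$ bound other than the original. Olckers and Walsh~\cite{OW} survey the area.

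We take two starting points from~\cite{AFPT}: the restriction to stars, and the comparison of the winners in each part with the optimal agents in that part (inequality~\eqref{eq:compare} below, which we prove). Our tools are also old. The leading coefficient in our first proof is an alternating sum over a cube, an obstruction used by Rivest and Vuillemin~\cite{RV} for decision trees and by Walker~\cite{Walker} for budget-balanced mechanisms. Our second proof rests on the fact that a supply of $\mu$ serves all but an $O(1/\sqrt{\mu})$ fraction of a binomial demand with mean $\mu$, which is familiar from multi-unit pricing (see, e.g.,~\cite{Yan}). No result of these papers is assumed.

\bigskip
\noindent\textbf{Our results and techniques.}
Section~\ref{sec:det} treats the impossibility, Theorem~3.1 of~\cite{AFPT}.

\medskip
\noindent\textbf{Theorem~\ref{thm:det}.} \emph{If $1\le k<n$, then every deterministic SP $k$-selection mechanism has infinite approximation ratio.}
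\medskip

We let every leaf of a star approve the center with probability $p$. The center's chance of selection is then a polynomial in $p$ of higher degree than anyone else's, so the chances cannot have a constant sum. The original proof is already short, and the saving here is modest: the pairing and the parity count disappear.

The larger saving comes in Section~\ref{sec:rand}, which treats the Random $m$-Partition Mechanism ($m$-RP). The following statement contains Theorem~4.1 of~\cite{AFPT}.

\medskip
\noindent\textbf{Theorem~\ref{thm:rand}.} \emph{Let $1\le k<n$. The mechanism $m$-RP is SP for all $m$, and for $m\ge2$ it has approximation ratio}
\[
\frac{m}{m-1}\cdot\min\left\{m,\ 1+\sqrt{\frac mk}+\frac mk\right\}.
\]
\emph{This is at most $4$ for $m=2$, and is $1+O(k^{-1/3})$ for $m=\lceil k^{1/3}\rceil$.}
\medskip

The idea is to credit each edge with a fraction whose numerator is fixed once the quotas and the parts of the edge's endpoints are known. By convexity we then need only the \emph{mean} of the denominator. No tail estimates are required, and all edges and all values of $m\ge 2$ are handled together. The rounding of $k/m$, which the original asymptotic analysis leaves out, is covered as well.

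\section{The Model}
\label{sec:model}

We use the model of~\cite{AFPT}. The agents form the set $N=\{1,\dots,n\}$, and their reports form a directed graph $G=(N,E)$ without loops, in which $(j,i)\in E$ means that $j$ approves of $i$. A \emph{$k$-selection mechanism} $f$ assigns to each such graph a set $f(G)$ of exactly $k$ agents. The mechanism is \emph{randomized} if this set may be random, and \emph{deterministic} otherwise. It is \emph{SP} if, for each agent $i$, changing the edges that leave $i$ never changes $\Pr[i\in f(G)]$.

For a given graph, let $\opt$ be the largest total indegree of $k$ agents, and let $\mech$ be the total indegree of $f(G)$. The mechanism \emph{has approximation ratio $\alpha$} if $\opt\le\alpha\cdot\E[\mech]$ on all graphs. Its ratio is \emph{infinite} if no such $\alpha$ exists.

\section{Deterministic Mechanisms}
\label{sec:det}

Suppose that exactly one agent has incoming edges. A deterministic mechanism with a finite ratio must select that agent, since otherwise $\mech=0<\opt$. This is all we need to know about approximation.

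\begin{theorem}
\label{thm:det}
If $1\le k<n$, then every deterministic SP $k$-selection mechanism has infinite approximation ratio.
\end{theorem}

\begin{proof}
Suppose that such a mechanism has a finite ratio. As $k<n$, some agent $v$ is not selected on the empty graph. Let each of the other $n-1$ agents toss an independent coin, approving $v$ alone with probability $p$ and nobody otherwise; $v$ approves nobody. Then $v$ is selected exactly when there is an edge, which has probability
\[
1-(1-p)^{n-1},
\]
a polynomial in $p$ of degree $n-1$. By strategyproofness, the selection of an agent $i\ne v$ is determined by the $n-2$ coins other than its own. Its probability is therefore a sum of terms $p^a(1-p)^{n-2-a}$, and has degree at most $n-2$. So the sum of all $n$ selection probabilities has degree $n-1\ge1$. But this sum equals $k$ for every $p\in[0,1]$, a contradiction.
\end{proof}

\section{Randomized Mechanisms}
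\label{sec:rand}

The mechanism of~\cite{AFPT} splits the agents at random, divides the $k$ seats as evenly as possible among the parts, and lets outsiders decide who fills the seats of each part.

\medskip
\noindent\textbf{The Random $m$-Partition Mechanism ($m$-RP)}
\begin{enumerate}
\item Form parts $S_1,\dots,S_m$ by giving the agents independent uniform labels in $\{1,\dots,m\}$.
\item Independently, choose $k-m\lfloor k/m\rfloor$ of the $m$ labels uniformly at random. The \emph{quota} $q_t$ of $S_t$ is $\lceil k/m\rceil$ if $t$ was chosen, and $\lfloor k/m\rfloor$ otherwise.
\item Define the \emph{score} of an agent as the number of edges it receives from outside its part. From each $S_t$ take the $\min\{q_t,|S_t|\}$ agents of highest score, with ties resolved by index.
\item Fill any vacant seats with a uniformly random set of the remaining agents.
\end{enumerate}

Write $\mu=k/m$. The quotas add up to $k$, so by symmetry each has mean $\mu$. Each is also at most $k$ and at most $\mu+1$.

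\begin{theorem}
\label{thm:rand}
Let $1\le k<n$. The mechanism $m$-RP is SP for all $m$, and for $m\ge2$ it has approximation ratio
\[
\frac{m}{m-1}\cdot\min\left\{m,\ 1+\sqrt{\frac mk}+\frac mk\right\}.
\]
This is at most $4$ for $m=2$, and is $1+O(k^{-1/3})$ for $m=\lceil k^{1/3}\rceil$.\footnote{As in~\cite{AFPT}, the last assertion is asymptotic in $k$ and uniform in $n$. It applies from $k=2$ on, where $\lceil k^{1/3}\rceil\ge2$.}
\end{theorem}

\begin{proof}
Fix the partition and the quotas. An agent's outgoing edges change no score in its own part, and so have no effect on whether it is taken in step~3. If it is not, then step~4 takes it with probability $(k-k')/(n-k')$, where $k'=\sum_t\min\{q_t,|S_t|\}$ does not depend on the graph. Hence $m$-RP is SP.

Now fix a graph and a set $K$ of $k$ agents with total indegree $\opt$. Suppose that a part has quota $q$ and contains $x\ge1$ members of $K$. The agents taken from it in step~3 have at least the total score of any $\min\{q,x\}$ of these members. A uniformly random choice of that many includes each member with probability $\min\{q,x\}/x=q/\max\{q,x\}$. Averaging over this choice, summing over the parts, and using that indegrees are at least scores, we get
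\begin{equation}
\label{eq:compare}
\mech\ \ge\ \sum_{(j,i)\in E:\ i\in K}\mathbf{1}[\text{$i$ and $j$ are in different parts}]\cdot\frac{Q_i}{\max\{Q_i,X_i\}},
\end{equation}
where $Q_i$ is the quota of the part containing $i$, and $X_i$ is the number of members of $K$ in that part.

The sum has $\opt$ terms. Consider the term of an edge $(j,i)$, and condition on the quotas and on any two distinct labels for $i$ and $j$. Then $Q_i$ is a constant and $X_i=1+Z$, where $Z$ counts the members of $K\setminus\{i,j\}$ that share the label of $i$. This count is binomial, with fewer than $k$ trials and success probability $1/m$, so its mean and variance are at most $\mu$. Consequently
\[
\max\{Q_i,X_i\}\le\mu+1+|Z-\E Z|
\qquad\text{and}\qquad
\E|Z-\E Z|\le\sqrt{\operatorname{Var}Z}\le\sqrt\mu .
\]
Since also $\max\{Q_i,X_i\}\le k$, the denominator of our term has conditional mean at most
\[
M=\min\{k,\ \mu+\sqrt\mu+1\}.
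\]
By Jensen's inequality for $y\mapsto1/y$, the term has conditional mean at least $Q_i/M$. Averaging over the quotas, which are independent of the labels, turns this into $\mu/M$. Finally, the labels of $i$ and $j$ are distinct with probability $1-1/m$. Thus
\[
\E[\mech]\ \ge\ \left(1-\frac1m\right)\frac{\mu}{M}\cdot\opt,
\]
which is the stated ratio.

For $m=2$ the ratio is at most $2\cdot2=4$. For $m=\lceil k^{1/3}\rceil\ge2$, each of $1/(m-1)$, $\sqrt{m/k}$, and $m/k$ is $O(k^{-1/3})$.
\end{proof}

\section{Discussion}
\label{sec:disc}

We close with two by-products of the proofs and a question they leave untouched.

\medskip
\noindent\textbf{Weights.}
It is remarked in~\cite{AFPT} that the guarantees for $m$-RP extend to weighted graphs. In our proof this is immediate. If edges carry nonnegative weights, and indegrees and scores are sums of weights, then each term of~\eqref{eq:compare} is multiplied by the weight of its edge. We bounded the terms one at a time, so the ratio is unchanged.

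\medskip
\noindent\textbf{Certainty under randomization.}
The degree argument also shows that, for $1\le k<n$, no randomized SP mechanism can select the only approved agent with probability one whenever there is such an agent. Choose $v$ that is rejected on the empty graph with probability $c>0$. On the random star, $v$ would be selected with probability $1-c(1-p)^{n-1}$. For every other agent, the probability of selection given the coins does not depend on its own coin, so its overall probability still has degree at most $n-2$. The same contradiction follows.

\medskip
\noindent\textbf{Open problems.}
The two factors in Theorem~\ref{thm:rand} account for edges hidden inside a part and for optimal agents in excess of a quota. The exponent $1/3$ comes from balancing the corresponding losses, $1/m$ and $\sqrt{m/k}$. The best lower bound we know of for arbitrary randomized SP mechanisms is $1+\Omega(1/k)$~\cite{BFK}, and our analysis does not narrow this gap.

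\end{document}
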